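\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

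\begin{document}

\title{Small Mass Limit of a Langevin Equation with Degenerate Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle of mass $m$ on a Riemannian manifold, subject to noise and to a damping tensor which is only nonnegative, with arbitrary kernel and variable rank. In thermal equilibrium we prove that the limit $m\to0$ always exists. It is a Markov process on a $\sigma$-algebra of \emph{slow variables}, given by an explicit Dirichlet form, and the semigroups converge uniformly in time. No ergodicity or integrability of the undamped motion is assumed. In general the position alone does not have a Markov limit. The convergence theorem extends to a class of systems far from equilibrium, and an example with smooth coefficients shows that outside this class there may be no limit.
\end{abstract}
\maketitle

\section{Introduction}

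Many mechanical systems touch their heat bath through only some of their degrees of freedom. A colloidal particle carries internal modes which the solvent does not reach. A chain of rotors is thermostatted at its ends. A skate feels friction across its blade and none along it. A particle in a composite medium flies freely through the cavities. In each case the damping tensor has a kernel. The purpose of this paper is to find what replaces the Smoluchowski equation for such systems.

The Langevin equation on a Riemannian manifold $(M,g)$ is
\begin{equation}\label{langevin}
m\nabla_t\dot x_t=F(x_t)-\gamma(x_t)\dot x_t+\sigma(x_t)\dot W_t .
\end{equation}
Birrell, Hottovy, Volpe and Wehr \cite{BHVW} proved that, for compact $M$, the position converges as $m\to0$ to a diffusion with a noise-induced drift. They assume that the symmetric part of $\gamma$ is bounded below by a positive constant, and they stress that their result depends on this coercivity.

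A formal computation shows what is at stake. Put $\eps=\sqrt m$ and $v=\eps\dot x$. The generator of $(x_t,v_t)$ is $\eps^{-1}X+\eps^{-2}O$, where $X$ generates the Newtonian flow and $O$ is an Ornstein--Uhlenbeck operator in $v$. Applied to a function $u+\eps j$, it gives
\[
\eps^{-2}Ou+\eps^{-1}(Xu+Oj)+Xj .
\]
Thus $u$ varies on times of order one if
\begin{equation}\label{formal}
Ou=0\quad\text{and}\quad Xu=-Oj\ \text{ for some } j,
\end{equation}
and its drift should then be an average of $Xj$. For coercive $\gamma$, the first condition says that $u$ depends only on $x$, and the second is automatic. If $\gamma$ has a kernel, $u$ may also depend on the undamped velocities. The second condition then forces $u$ to be a first integral of an averaged flow, which moves with speed $\eps^{-1}$. This flow can be any natural Hamiltonian flow, so there is no hope of listing its first integrals or of assuming them smooth. Where the rank of $\gamma$ changes, $O$ has no uniform spectral gap, and even the averaged flow is undefined. We will show that \eqref{formal}, understood in a suitable weak sense, nevertheless determines the limit.

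The history of the small mass limit is reviewed in \cite{Nelson}. For state-dependent coercive damping in Euclidean space see \cite{HMVW,HHV}. Recent advances include estimates uniform in time \cite{XZ} and a proof by hypocoercivity \cite{Blassel}, both for nondegenerate damping. The question of vanishing friction was raised by Freidlin, Hu and Wentzell \cite{FHW} and pursued by Ishii, Souganidis and Tran \cite{IST}. These authors treat scalar friction with nondegenerate noise, and they regularize the problem: $\gamma$ is replaced by $\gamma+\delta$, and $m\to0$ is taken before $\delta\to0$. Strong friction of deficient rank is a classical way to realize nonholonomic constraints \cite{Eldering}. The role of thermal noise in that construction was recently examined in \cite{JBR} for the Chaplygin sleigh. Limits in which the mass or the friction of selected coordinates is rescaled are studied in \cite{HNS}. We know of no earlier theorem on the limit $m\to 0$ of \eqref{langevin} for general degenerate $\gamma$.

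Our method has two close relatives. Bardos, Bernard, Golse and Sentis \cite{BBGS} obtained the diffusion limit of the linear Boltzmann equation in a medium with optically thin inclusions; see also \cite{ES} for the variational treatment of such limits. For elliptic diffusions with a fast incompressible drift, the role of first integrals of finite energy was identified in \cite{BHN,CKRZ}, and averaging principles were proved by Dirichlet forms in \cite{BvR,BR}. From these works we take the idea of passing to weak limits and testing the equation on the limiting energy space itself. Here the diffusion is degenerate, there are three time scales, and the limiting form is a dual norm rather than a restriction of the original form. To leave equilibrium, we add a velocity-dependent force which makes a given measure exactly invariant, at a cost in relative entropy that does not depend on $m$.

\subsection{Summary of the Results}
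We first describe the equilibrium case on a compact manifold. Let $F=-\nabla U$ with $U$ smooth, let $\gamma$ be \emph{any} smooth field of nonnegative symmetric tensors, and let $\sigma\sigma^T=2\theta\gamma$, where $\theta>0$ is the temperature. Let $\rho$ be the Gibbs probability measure on $TM$, with density proportional to $\exp(-(|v|^2/2+U)/\theta)$. Call $u\in L^2(\rho)$ a \emph{slow variable} if $\gamma\,\partial_vu=0$ and
\begin{equation}\label{summaryform}
\cE(u,u)=\sup_{\phi\in C_c^\infty(TM)}\int\big(2\phi\,Xu-\theta\,g(\gamma\partial_v\phi,\partial_v\phi)\big)\,d\rho<\infty ,
\end{equation}
where $Xu$ is taken in the sense of distributions. Let $\cS$ be the $\sigma$-algebra generated by the slow variables. Then $\cE$ is a Dirichlet form on $L^2(\cS,\rho)$. If $P_t$ is its semigroup and $P^m_t$ is the transition semigroup of $(x_t,\sqrt m\,\dot x_t)$, we prove that
\begin{equation}\label{summarylimit}
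\lim_{m\to0}\ \sup_{t\ge0}\|P^m_tf-P_tf\|_{L^2(\rho)}=0\qquad\text{for all }f\in L^2(\cS,\rho).
\end{equation}
Smooth slow variables converge in law as continuous processes. After integration in time, any other bounded observable may be replaced by its conditional expectation given $\cS$.

This is a special case of the main result, Theorem \ref{main}, which gives convergence on bounded time intervals under Assumption \ref{A}. That assumption allows noncompact manifolds, nonsymmetric damping and nonconservative forces. It also allows systems without a fluctuation--dissipation relation, such as a Langevin system with coercive damping and nondegenerate noise coupled by a potential to an arbitrary undamped one (Proposition \ref{partial}). We also prove the following.
\begin{enumerate}[(1)]
\item In equilibrium with $\gamma$ of constant rank, the slow variables are the first integrals of finite energy of a nonholonomic flow. This flow contains a noise-induced force proportional to the mean curvature of $(\ker\gamma)^\perp$ (Proposition \ref{rank}). The damped coordinates need not have a Markov limit, and regularizing $\gamma$ can give a different answer (Corollary \ref{anosov}).
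\item In equilibrium with scalar $\gamma$, the slow variables are determined for an arbitrary zero set (Proposition \ref{scalar}).
\item In equilibrium, Laplace transforms of position autocorrelations are monotone in the mass (Proposition \ref{monotone}).
\item There are smooth coefficients on the circle, with $F=0$ and $\sigma^2\le2\gamma$, for which even the time-averaged law of the position has no limit (Theorem \ref{nolimit}).
\end{enumerate}

The generality has a price. Our initial laws are absolutely continuous, the convergence is in law, and we give no rate. In the coercive case the theorem of \cite{BHVW} is stronger in these respects, and it also allows degenerate noise. We do not claim that Assumption \ref{A} is necessary.

\section{The Langevin Equation on the Tangent Bundle}

Let $(M,g)$ be a complete connected Riemannian manifold. Let $F$ be a vector field, $\gamma$ a $\binom11$ tensor field, and $\sigma(x):\R^k\to T_xM$ a field of linear maps with columns $\sigma_1,\dots,\sigma_k$. We assume that all three are locally Lipschitz and that $\sigma$ is bounded. A dot denotes the inner product in $T_xM$ or $\R^k$, and $c$ denotes a constant which may change from line to line.

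Write $\partial_v$ for the gradient along the fibers of $TM$, and $v^h$ for the geodesic vector field. Define
\[
X=v^h+F\cdot\partial_v,\qquad D_\alpha=\sigma_\alpha\cdot\partial_v,\qquad
O=\frac12\sum_\alpha D_\alpha^2-\gamma v\cdot\partial_v,
\]
and $D=(D_1,\dots,D_k)=\sigma^T\partial_v$. The $D_\alpha$ commute. They and $X$ preserve the Liouville measure $\ell$. With $\eps=\sqrt m$, the solution of \eqref{langevin} is the diffusion $Z^m_t=(x_t,\eps\dot x_t)$ on $TM$ with generator
\begin{equation}\label{gen}
L^m=\eps^{-1}X+\eps^{-2}O .
\end{equation}
It is unique in law up to explosion. It is the image in $TM$ of the frame bundle process of \cite{BHVW} driven by the vector fields $\sigma_\alpha$.

For a probability measure $\rho=e^{-\Psi}\ell$, the adjoint of $D$ in $L^2(\rho)$ is
\[
D^*\xi=-\sum_\alpha D_\alpha\xi_\alpha+\xi\cdot D\Psi .
\]

\begin{assumption}\label{A}
There exist a smooth function $\Psi$ on $TM$ for which $\rho=e^{-\Psi}\ell$ is a probability measure, a bounded measurable $C:M\to\R^{k\times k}$ with $C+C^T=I$, and a locally Lipschitz $\xi:TM\to\R^k$, such that $|v|,|F|,|D\Psi|,|\xi|\in L^2(\rho)$ and the following hold.
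\begin{enumerate}[(a)]
\item $\gamma v=\sigma CD\Psi$.
\item $X\Psi=-D^*\xi$.
\item Either $\xi$ is bounded, or the processes $Z^m$ with initial law $\rho$ do not explode and, for each $T$, the random variables $\int_0^T|\xi(Z^m_t)|^2dt$, $0<m\le1$, are tight.
\end{enumerate}
\end{assumption}

Condition (a) makes $\rho$ stationary for the velocity dynamics at frozen position. Condition (b) says that the failure of $X$ to preserve $\rho$ can be repaired by a force $\sigma\xi$ in the directions of the noise. The measure $\rho$ need not be invariant for $Z^m$. Here are the two main classes of examples.

\begin{proposition}[Fluctuation--dissipation relation]\label{fdr}
Suppose that, for constants $\theta,c>0$,
\[
\sigma\sigma^T=\theta(\gamma+\gamma^T),\qquad |a\cdot\gamma b|\le c\,|\sigma^Ta|\,|\sigma^Tb|\quad(a,b\in T_xM).
\]
(The inequality is automatic if $\gamma$ is symmetric.) Let $F=-\nabla U+\sigma\beta$, where $\beta:M\to\R^k$ is bounded and locally Lipschitz, $U$ is smooth, and $\int_M(1+|\nabla U|^2)e^{-U/\theta}<\infty$. Then Assumption \ref{A} holds, with $\rho$ the Gibbs measure and $\xi=-\beta$.
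\end{proposition}

\begin{proof}
Take $\Psi=(|v|^2/2+U)/\theta+\mathrm{const}$, so that $D\Psi=\sigma^Tv/\theta$. With $\sigma^+$ the Moore--Penrose inverse, put
\[
C=\theta\sigma^+\gamma(\sigma^+)^T+\tfrac12(I-\sigma^+\sigma).
\]
The first hypothesis gives $C+C^T=I$. The second shows that $C$ is bounded and that $\sigma C\sigma^T=\theta\gamma$, which is (a). Finally, $X\Psi=v\cdot\sigma\beta/\theta=D^*\beta$.
\end{proof}

By the \emph{equilibrium case} we mean Proposition \ref{fdr} with $\gamma$ symmetric and $\beta=0$. Then $C=I/2$ and $\xi=0$. On a compact manifold every smooth symmetric $\gamma\ge0$ is allowed. Indeed, $(2\theta\gamma)^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV}, and we obtain $\sigma$ by composing it with the orthogonal projection $\R^k\to T_xM$ of an isometric embedding.

\begin{proposition}[Partial damping far from equilibrium]\label{partial}
Let $M=M_1\times M_0$ be a compact Riemannian product, with points $(x,y)$ and velocities $v=(z,w)$. Suppose that
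\[
\gamma v=(\gamma_1z,0),\qquad\sigma=(\tau,0),\qquad F=(F_1,-\nabla_yU),
\]
where $\gamma_1,\tau,F_1,U$ depend smoothly on $(x,y)$, and $\gamma_1+\gamma_1^T$ and $\tau\tau^T$ are positive definite on $TM_1$. Then Assumption \ref{A} holds.
\end{proposition}

\begin{proof}
Let $J(x,y)>0$ solve the Lyapunov equation $\gamma_1J+J\gamma_1^T=\tau\tau^T$. Put $E=|w|^2/2+U$ and
\[
\Psi=\tfrac12z\cdot J^{-1}z+\tfrac12\log\det J+E+\mathrm{const}.
\]
Condition (a) follows as above, with $\gamma_1J\oplus0$ in place of $\theta\gamma$.

We have $XE=z\cdot\nabla_xU$. Hence $X\Psi$ is the sum of an odd polynomial in $z$ of degree at most three, independent of $w$, and
\[
\tfrac12z\cdot(\nabla_wJ^{-1})z-\tfrac12\tr(J\nabla_wJ^{-1}).
\]
Both have mean zero when $z$ is Gaussian with covariance $J$. On mean-zero polynomials of degree at most a given number, $D^*D$ is a positive definite operator depending smoothly on $(x,y)$. So (b) holds with $\xi=-D(D^*D)^{-1}X\Psi$, and
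\begin{equation}\label{xibound}
|\xi|\le c\big(1+|z|^2+|w|(1+|z|)\big).
\end{equation}

There is no explosion, since $L^m|v|^2\le c_m(1+|v|^2)$. For $m\le1$ we have $mL^m|z|^4\le c-|z|^4/c$, so $\E|z_t|^4$ is bounded uniformly in $m$ and $t$. Let $j=\nabla_xU\cdot\gamma_1^{-1}z$. Then $Oj=-XE$, and therefore $L^m(E+\eps j)=Xj$. For a large constant $c_0$, the function $\tilde E=E+\eps j+\eps^2|z|^2+c_0$ satisfies
\[
\tilde E\ge|w|^2/2,\qquad L^m\tilde E\le c(1+|z|^2+\tilde E),\qquad|\eps^{-1}D\tilde E|\le c(1+|z|).
\]
It\^o's formula and the inequalities of Doob and Gronwall bound $\E\sup_{t\le T}|w_t|^2$ uniformly in $m$. Together with \eqref{xibound}, this gives (c).
\end{proof}

\section{A Stationary Reference Process}

Assumption \ref{A} is in force through Section \ref{sec:limit}. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(\rho)$, also for $\R^k$-valued functions, and we put $\cC=C_c^\infty(TM)$. Define
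\[
A=X+\xi\cdot D,\qquad S=\tfrac12D^*D,\qquad q(\eta,\eta')=\int\eta\cdot C\eta'\,d\rho .
\]
The bilinear form $q$ is bounded, and $q(\eta,\eta)=\|\eta\|^2/2$. For $\phi,\psi\in\cC$, conditions (a) and (b) give
\begin{gather}
O\phi=-D^*(C^TD\phi),\qquad\la O\phi,\psi\ra=-q(D\phi,D\psi),\label{Oform}\\
A\phi=(X\phi-\phi X\Psi)-D^*(\phi\xi).\label{Aform}
\end{gather}
By \eqref{Aform}, $\int A\phi\,d\rho=0$, so the vector field $A$ is antisymmetric on $\cC$. The \emph{reference process} is the diffusion with generator
\[
L_\eps=\eps^{-1}A+\eps^{-2}O=L^m+\eps^{-1}\xi\cdot D .
\]
The formal adjoint of $L_\eps$ is $\hat L_\eps=-\eps^{-1}A-\eps^{-2}(2S+O)$.

\subsection{The Generator}
The operator $L_\eps$ need not be hypoelliptic. The next lemma supplies the regularity we need. It uses commutator estimates in the manner of \cite{DL,LBL}.

\begin{lemma}\label{core}
Let $G$ be $L_\eps$, $\hat L_\eps$ or $-S$, and let $\hat G$ be its formal adjoint. The diffusion generated by $G$ with initial law $\rho$ does not explode and is stationary. The space $\cC$ is a core for the generator of its semigroup on $L^2$. The semigroups of $G$ and $\hat G$ are adjoint to each other.
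\end{lemma}

\begin{proof}
Each of these operators has the form
\[
G=a_0X+\frac a2\sum_\alpha D_\alpha^2+b\cdot\partial_v,
\]
with constants $a_0\in\R$ and $a>0$, and with $b$ locally Lipschitz and $|b|\in L^2$. For $\phi\in\cC$ we have $\int G\phi\,d\rho=0$. Applying this to $\phi^2$ gives
\begin{equation}\label{energy}
-\la G\phi,\phi\ra=\frac a2\|D\phi\|^2 .
\end{equation}
Choose a smooth proper function $r\ge0$ on $M$ with bounded gradient, and $\chi\in C_c^\infty(\R;[0,1])$ equal to one near zero. The cutoffs $\chi_n=\chi(r/n)\chi(|v|/n)\in\cC$ satisfy
\begin{equation}\label{cutoff}
\chi_n\to1,\qquad|D\chi_n|\le c/n,\qquad\|G\chi_n\|\le c/n .
\end{equation}

\emph{Step 1: stationarity.} We use Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. It concerns an operator on $C_0$ of a locally compact separable space which satisfies the positive maximum principle and whose domain is a dense algebra. If a probability measure annihilates the range, then the martingale problem has a stationary solution with that marginal. Let $Z$ be such a solution for $(G,\cC)$ and $\rho$, with c\`adl\`ag paths in the one-point compactification. By Doob's inequality,
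\[
\E\sup_{t\le T}|\chi_n(Z_t)-\chi_n(Z_0)|\le T\|G\chi_n\|+2\sqrt{aT}\,\|D\chi_n\|\to0 .
\]
So on $[0,T]$ the path almost surely stays in a compact set. By local uniqueness, $Z$ is the diffusion generated by $G$. Its transition operators form a strongly continuous contraction semigroup on $L^2$, whose generator extends the closure $\bar G$ of $(G,\cC)$.

\emph{Step 2: local regularity.} Let $f$ be bounded. Apply to $f$ the adjoint of the resolvent at $1$ of the $\hat G$-diffusion. This adjoint preserves positivity and constants, because $\rho$ is invariant. We obtain a bounded function $u$ with $u-Gu=f$ in the sense of distributions. We will show that $u\in\Dom\bar G$.

In an induced chart of $TM$ write $G=\frac a2\sum_\alpha D_\alpha^2+Y$, where $Y$ is a locally Lipschitz vector field. Let $J_\delta$ be convolution in all variables with a standard mollifier $\varrho_\delta$. Put $R_\alpha=[D_\alpha,J_\delta]$ and $R'_\alpha=[D_\alpha,R_\alpha]$. Since $\sigma$ does not depend on $v$, these operators have the kernels
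\[
\big((\sigma^i_\alpha(x)-\sigma^i_\alpha(x'))\partial_{v^i}\big)^p\varrho_\delta(x-x',v-v'),\qquad p=1,2 .
\]
They are therefore bounded on $L^2_{\rm loc}$, uniformly in $\delta$. The same is true of $[Y,J_\delta]$, by Friedrichs' lemma. Moreover,
\begin{equation}\label{comm}
[D_\alpha^2,J_\delta]=2D_\alpha R_\alpha-R'_\alpha=2R_\alpha D_\alpha+R'_\alpha .
\end{equation}
The first equality shows that $GJ_\delta u-a\sum_\alpha D_\alpha R_\alpha u$ is bounded in $L^2_{\rm loc}$. Multiply by $\varphi^2J_\delta u$, with $\varphi\in\cC$ supported in the chart, and integrate by parts. This gives
\[
\|\varphi DJ_\delta u\|^2\le c\,(1+\|\varphi DJ_\delta u\|).
\]
Hence $Du\in L^2_{\rm loc}$, and
\begin{equation}\label{product}
G(\varphi u)=\varphi Gu+uG\varphi+a\,D\varphi\cdot Du\in L^2 .
\end{equation}
By the second equality in \eqref{comm}, $GJ_\delta(\varphi u)$ is bounded in $L^2$. The graph of $\bar G$ is weakly closed, so $\varphi u\in\Dom\bar G$, with $\bar G(\varphi u)$ given by \eqref{product}. A partition of unity extends this to every $\varphi\in\cC$.

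\emph{Step 3: removal of the cutoff.} Identity \eqref{energy} extends to $\Dom\bar G$. Apply it to $\chi_nu$, and use \eqref{cutoff}, \eqref{product} and the boundedness of $u$. We get $\|\chi_nDu\|^2\le c(1+\|\chi_nDu\|)$, so $Du\in L^2$. Now \eqref{product} shows that $G(\chi_nu)\to Gu$ in $L^2$. Thus $u\in\Dom\bar G$ and $(1-\bar G)u=f$.

The closed dissipative operator $\bar G$ is therefore maximal, and it equals the generator. The closure of $\hat G$ is contained in $\bar G^*$. Both generate semigroups, so they coincide.
\end{proof}

From now on $L_\eps$ and $S$ denote the closed operators. Note that $S$ is self-adjoint.

\subsection{Comparison With the Langevin Process}
Fix $T>0$. Let $\QQ^m$ be the joint law on $[0,T]$ of the stationary reference process $Z$ and its driving Wiener process $W$. For a locally bounded measurable $\zeta:TM\to\R^k$, put
\[
\Lambda^\zeta=\exp\Big(-\int_0^T\zeta(Z_t)\cdot dW_t-\frac12\int_0^T|\zeta(Z_t)|^2dt\Big).
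\]
If $\zeta$ is bounded, then by Girsanov's theorem $Z$ is, under $\Lambda^\zeta\QQ^m$, a Markov process with generator
\[
L_\eps^\zeta=L_\eps-\eps^{-1}\zeta\cdot D .
\]

\begin{lemma}\label{girsanov}
The measure $\PP^m=\Lambda^\xi\QQ^m$ is a probability measure, and under it $Z$ is the process $Z^m$ with initial law $\rho$. There is a function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that
\begin{equation}\label{contig}
\PP^m(B)\le R\,\QQ^m(B)+\omega(R)
\end{equation}
for all events $B$, all $R>0$ and all $m\le1$. If the functions $\zeta_l$ are bounded and $\zeta_l\to\xi$ in $L^2$, then $\Lambda^{\zeta_l}\QQ^m\to\PP^m$ in total variation, uniformly in $m\le1$.
\end{lemma}

\begin{proof}
For bounded $\xi$ the first statement is Girsanov's theorem. Otherwise apply that theorem up to the exit times from large compact sets, and use the non-explosion of $Z^m$.

Under $\PP^m$ the process $W'=W+\int\xi\,dt$ is a Wiener process, and
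\[
\log\Lambda^\xi=-\int_0^T\xi\cdot dW'+\frac12\int_0^T|\xi|^2dt .
\]
By (c), these random variables are tight. Hence \eqref{contig} holds with $\omega(R)=\sup_m\PP^m(\Lambda^\xi>R)$.

By stationarity, the $L^1(\QQ^m)$ norm of $\log(\Lambda^{\zeta_l}/\Lambda^\xi)$ is at most
\[
\sqrt T\,\|\zeta_l-\xi\|+\tfrac12T\,\|\zeta_l-\xi\|\,\|\zeta_l+\xi\|,
\]
which does not depend on $m$. By \eqref{contig}, $\Lambda^{\zeta_l}/\Lambda^\xi\to1$ in $\PP^m$-probability, uniformly in $m$. The total variation distance is the $\PP^m$-expectation of $(1-\Lambda^{\zeta_l}/\Lambda^\xi)^+$, so it tends to zero uniformly.
\end{proof}

\section{Identification of the Limiting Dynamics}

We now give a precise meaning to \eqref{formal}. For $u\in L^2$, the equation $Du=0$ is understood in the sense of distributions. It says that, for almost every $x$, the function $u(x,\cdot)$ is invariant under translations by the range of $\sigma(x)$. The distribution $Xu$ acts by
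\[
\la Xu,\phi\ra=-\la u,X\phi-\phi X\Psi\ra .
\]
If $Du=0$, then \eqref{Oform} and \eqref{Aform}, integrated over each fiber, give
\begin{equation}\label{kernel}
\la u,O\phi\ra=0,\qquad\la Xu,\phi\ra=-\la u,A\phi\ra\qquad(\phi\in\cC).
\end{equation}
Let $\cG$ be the closure of $D\cC$ in $L^2(\rho;\R^k)$.

\begin{definition}\label{slow}
A function $u\in L^2$ is a \emph{slow variable} if $Du=0$ and $|\la Xu,\phi\ra|\le c\|D\phi\|$ for some $c$ and all $\phi\in\cC$. In that case $\eta_u$ is the unique element of $\cG$ with
\begin{equation}\label{eta}
q(\eta_u,D\phi)=\la Xu,\phi\ra\qquad(\phi\in\cC).
\end{equation}
The space of slow variables is $\cF$. Its closure in $L^2$ is $\cH$, and $\Pi$ is the orthogonal projection onto $\cH$. The completed $\sigma$-algebra generated by $\cF$ is $\cS$.
\end{definition}

The existence and uniqueness of $\eta_u$ follow from the Lax--Milgram lemma. In the notation of \eqref{formal}, $\eta_u=Dj$. The space $\cF$ contains the constants, and it is a Hilbert space with squared norm $\|u\|^2+\|\eta_u\|^2$. For $u,\psi\in\cF$ and bounded measurable $\zeta$, put
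\begin{equation}\label{form}
\cE(u,\psi)=q(\eta_\psi,\eta_u),\qquad\cE^\zeta(u,\psi)=\cE(u,\psi)+\la\zeta\cdot\eta_u,\psi\ra .
\end{equation}
Since $\cE(u,u)=\|\eta_u\|^2/2$, these are densely defined closed sectorial forms on $\cH$. We denote by $\bar P^\zeta_t$ the analytic semigroup on $\cH$ associated with $\cE^\zeta$ \cite{Kato}. In the equilibrium case, $\cE$ is symmetric and agrees with \eqref{summaryform}.

We will prove in Section \ref{sec:limit} that the small mass limit is described by $\bar P^\xi_t$ if $\xi$ is bounded. In general it is described by the limit of $\bar P^\zeta_t$ as $\zeta\to\xi$ in $L^2$.

\begin{remark}
Suppose that $M_0$ is a point in Proposition \ref{partial}, so that the damping is coercive. Then $\cF=H^1(M)$, and $\eta_u=Dj$ with $j=\nabla u\cdot\gamma^{-1}v$. As $\eta_u$ depends only on $x$, only the velocity average of $\zeta$ enters \eqref{form}, and we may keep this average equal to that of $\xi$. For smooth $u$ we get $\cE^\xi(u,\psi)=-\la Xj,\psi\ra$. The limiting generator is thus
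\[
\Pi Xj=\gamma^{-1}F\cdot\nabla u+J^{ab}\,\nabla_a\big((\gamma^{-1})^i_b\,\nabla_iu\big).
\]
This is the generator found in \cite{BHVW}, including the noise-induced drift.
\end{remark}

For the rest of this section $M$ is compact, $\gamma$ is smooth, and we are in the equilibrium case. By \eqref{cutoff}, smooth test functions which grow polynomially in $v$, together with their derivatives, may be used in \eqref{eta}.

\subsection{Damping of Constant Rank}
Suppose that $K=\ker\gamma$ is a subbundle of $TM$, and let $\pi$ be the orthogonal projection onto $K$. Write $v=w+z$, with $w\in K$ and $z\in K^\perp$. The solutions of $Du=0$ are the functions $u(x,w)$ on the total space of $K$.

For $e\in T_xM$, let $e^K$ be its horizontal lift to $K$ for the connection $\pi\nabla$. For a section $z$ of $K^\perp$, put $B(e,z)=-\pi\nabla_ez$; this is a tensor. Given an orthonormal basis $e_a$ of $K^\perp_x$, let $H=-\sum_aB(e_a,e_a)$ be the mean curvature vector of $K^\perp$. Define vector fields on $K$ by
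\begin{align*}
Y&=w^K-(\pi\nabla U+\theta H)\cdot\partial_w,\\
V_a&=e_a^K+B(w,e_a)\cdot\partial_w,\qquad
V_{ab}=\tfrac12\big(B(e_a,e_b)+B(e_b,e_a)\big)\cdot\partial_w .
\end{align*}
The field $Y$ generates the Lagrange--d'Alembert motion with constraint $\dot x\in K$, under the additional force $-\theta H$.

\begin{proposition}\label{rank}
A function $u(x,w)\in L^2$ is slow if and only if $Yu=0$ and all $V_au$, $V_{ab}u$ belong to $L^2$. Here derivatives are taken in the sense of distributions, in smooth local frames. If at each point the $e_a$ are eigenvectors of $\gamma$, with eigenvalues $\gamma_a$, then
\begin{equation}\label{rankform}
\cE(u,u)=\int\Big(\theta\sum_a\frac{(V_au)^2}{\gamma_a}+2\theta^2\sum_{a,b}\frac{(V_{ab}u)^2}{\gamma_a+\gamma_b}\Big)\,d\rho .
\end{equation}
\end{proposition}

\begin{proof}
Along the flow of $X$ we have $\pi\nabla_tw=B(v,z)-\pi\nabla U$. Consequently,
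\begin{equation}\label{hermite}
Xu=Yu+\sum_az_aV_au+\sum_{a,b}(z_az_b-\theta\delta_{ab})V_{ab}u .
\end{equation}
This holds for smooth $u$, and hence for distributions. Given $(x,w)$, the $z_a$ are independent centered Gaussian variables with variance $\theta$.

Let $u\in\cF$. Test \eqref{hermite} on $\phi=\varphi(x,w)p(z)$, where $p$ is a Hermite polynomial of degree at most two. We have $\|D\phi\|\le c\|\varphi\|$, and $D\phi=0$ when $p=1$. By orthogonality, $Yu=0$ and $V_au,V_{ab}u\in L^2$.

Conversely, suppose these conditions hold. Then $Xu=-Oj$ on almost every fiber, where, in an eigenbasis,
\[
j=\sum_a\frac{z_aV_au}{\gamma_a}+\sum_{a,b}\frac{(z_az_b-\theta\delta_{ab})V_{ab}u}{\gamma_a+\gamma_b}.
\]
This is a polynomial in $z$ with coefficients in $L^2$. Approximating the coefficients by test functions shows that $Dj\in\cG$. Integration by parts on the fibers gives \eqref{eta} with $\eta_u=Dj$. It also gives $\cE(u,u)=\la Xu,j\ra$, which is \eqref{rankform}.
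\end{proof}

The next example is a damped particle which carries a chaotic internal system.

\begin{corollary}\label{anosov}
Let $M=M_1\times M_0$ carry the metric $g_1+h_x$, where $g_1$ is a metric on $M_1$ and $(h_x)_{x\in M_1}$ is a smooth family of negatively curved metrics on $M_0$. Let $d=\dim M_0\ge2$ and $U=0$, and let $\gamma$ be the projection onto $TM_1$. Let $\cV(x)$ be the volume of $h_x$, and put $E=|w|^2/2$ and $s=E\cV^{2/d}$. Then the slow variables are the functions $u(x,s)\in L^2$ for which
\[
\cE(u,u)=\theta\int\big(|\nabla_xu|^2+\kappa(x)s^2(\partial_su)^2\big)\,d\rho
\]
is finite. Here $\kappa(x)$ is the sum over $a$ of the variances of $(\partial_{e_a}h_x)(\hat w,\hat w)$, with $\hat w$ uniform on the unit tangent bundle of $h_x$. If $\cV$ is not constant, the $M_1$-component of the stationary process with semigroup $\bar P^0_t$ is not Markov.
\end{corollary}

\begin{proof}
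The leaves $M_1\times\{y\}$ are totally geodesic. So $H=0$ and $V_{ab}=0$, and $Y$ generates the geodesic flow of $h_x$. This flow is ergodic on each positive energy level \cite{Anosov}. Hence $Yu=0$ means that $u=u(x,s)$.

Hamilton's equations give $XE=-\frac12(\partial_zh_x)(w,w)$. The mean of $(\partial_zh_x)(\hat w,\hat w)$ is $\frac2d\partial_z\log\cV$. Therefore
\[
V_au=e_a\cdot\nabla_xu-k_a\,s\,\partial_su,
\]
where $k_a$ is $(\partial_{e_a}h_x)(\hat w,\hat w)$ minus its mean. Averaging over $\hat w$ in Proposition \ref{rank} proves the first statement.

The law of $(x,s)$ under $\rho$ has density proportional to $s^{d/2-1}\exp(-s\cV^{-2/d}/\theta)$. So a smooth function $f(x)$ is in the domain of the generator of $\bar P^0_t$, which maps it to
\begin{equation}\label{pressure}
\theta\Delta_{M_1}f+\frac2dE\,\nabla\log\cV\cdot\nabla f .
\end{equation}
Suppose that the $M_1$-component is Markov. By reversibility, $\|\bar P^0_tf\|^2=\la f,\bar P^0_{2t}f\ra$ then equals the squared norm of the conditional expectation of $\bar P^0_tf$ given $x$. Thus $\bar P^0_tf$ depends only on $x$, and so does \eqref{pressure}. Taking $f=\log\cV$ shows that $\cV$ is constant.
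\end{proof}

If one first regularizes $\gamma$, then lets $m\to0$, and then removes the regularization by classical averaging, one obtains a Markov diffusion on $M_1$. Its generator is \eqref{pressure} with $E$ replaced by its mean $d\theta/2$. The two limits therefore do not commute.

\subsection{Scalar Damping}
Now let $\gamma$ be a nonnegative function, not identically zero, and put $\Omega=\{\gamma>0\}$. Nothing is assumed about the boundary of $\Omega$. The \emph{trapped set} consists of the points of $TM$ whose orbit under $X$ never lies over $\Omega$.

\begin{proposition}\label{scalar}
The slow variables are the sums $u=f(x)+h(x,v)$ of the following kind. The function $h\in L^2$ is invariant under the flow of $X$ and vanishes outside the trapped set. The function $f\in H^1(M)$ has $\nabla f=0$ almost everywhere outside $\Omega$, and
\[
\cE(u,u)=\theta\int_{\{x\in\Omega\}}\frac{|\nabla f|^2}{\gamma}\,d\rho<\infty .
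\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $u\in\cF$. Over $\Omega$ it depends only on $x$. Testing on $\phi=b(x)\cdot v$, with $b$ compactly supported in $\Omega$, gives $\gamma^{-1/2}\nabla u\in L^2(\Omega)$. Let $\alpha$ be the one-form equal to $du$ on $\Omega$ and to zero elsewhere. Gaussian integration by parts gives
\[
\la\alpha(v),\phi\ra=q(\eta,D\phi),\qquad\eta=1_\Omega\,\gamma^{-1}\sigma^T\nabla u .
\]
Also $\eta\in\cG$, since it is a limit of fields $D(b\cdot v)$.

The functional $\phi\mapsto\la Xu-\alpha(v),\phi\ra$ is bounded by $c\|D\phi\|$, and it vanishes on test functions supported over $\Omega$. If $\varphi_n\in C_c^\infty(\Omega)$ increase to $1_\Omega$, then $\|D(\phi-\varphi_n\phi)\|\to0$. So the functional vanishes identically. Thus
\begin{equation}\label{Xalpha}
Xu=\alpha(v)\ \text{ on all of }TM,\qquad\eta_u=\eta .
\end{equation}
This gives the formula for $\cE$. The same integration by parts shows that every sum $f+h$ as in the statement is slow.

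\emph{Step 2.} The form $\alpha$ is closed. To see this, let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since $\sqrt\gamma$ is Lipschitz,
\[
\int_M\big|d\big(\chi(\sqrt\gamma/\delta)\,\alpha\big)\big|^2\le c\int_{\{0<\gamma\le4\delta^2\}}\frac{|\nabla u|^2}\gamma\longrightarrow0\qquad(\delta\to0).
\]
So on the universal cover $\tilde M$ we have $\alpha=df$, with $f\in H^1_{\rm loc}$.

By \eqref{Xalpha}, $h=u-f$ is invariant under the lifted flow. It is constant over each component of the preimage $\tilde\Omega$ of $\Omega$. Any two points of $\tilde M$ are joined by a trajectory, by the Hopf--Rinow theorem for the Jacobi metric at an energy above $\max U$. Hence, for any two components, the flow carries a nonempty open set of phase points lying over the first to points lying over the second. All the constants therefore agree, and we normalize them to zero.

Now $f=u$ on $\tilde\Omega$. A deck transformation changes $f$ by a constant, and this constant vanishes on $\tilde\Omega$. So $f$ descends to $M$. Finally, $h$ is invariant and vanishes over $\Omega$, so it vanishes almost everywhere outside the trapped set.
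\end{proof}

\section{Convergence as the Mass Tends to Zero}\label{sec:limit}

\subsection{Convergence of Resolvents}
For $u\in\Dom L_\eps$, $\phi\in\cC$ and $\psi\in\cF$, we have $Du\in\cG$ and
\begin{align}
-\la L_\eps u,u\ra&=\tfrac12\|\eps^{-1}Du\|^2,\label{id1}\\
-\eps\la L_\eps u,\phi\ra&=\la u,A\phi\ra+q(\eps^{-1}Du,D\phi),\label{id2}\\
-\la L_\eps u,\psi\ra&=q(\eta_\psi,\eps^{-1}Du).\label{id3}
\end{align}
For $u\in\cC$ these follow from \eqref{energy}, \eqref{Oform}, \eqref{kernel} and \eqref{eta}. They extend to the domain by Lemma \ref{core}. The point of \eqref{id3} is that it requires no smoothness of $\psi$.

\begin{lemma}\label{closed}
Let $u_\eps\in\Dom L_\eps$. Suppose that, along a sequence $\eps\to0$, we have $u_\eps\to u$ and $\eps^{-1}Du_\eps\to\eta$ weakly in $L^2$, and that $L_\eps u_\eps$ is bounded in $L^1(\rho)$. Then $u\in\cF$ and $\eta_u=\eta$.
\end{lemma}

\begin{proof}
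Clearly $Du=0$ and $\eta\in\cG$. By \eqref{kernel}, the limit of \eqref{id2} is \eqref{eta}.
\end{proof}

Let $\zeta$ be bounded and put $\lambda_0=\|\zeta\|_\infty^2/2$. By \eqref{id1}, the operator $\eps^{-1}\zeta\cdot D$ is $L_\eps$-bounded with relative bound zero, and $\la L^\zeta_\eps u,u\ra\le\lambda_0\|u\|^2$. So $L_\eps^\zeta$, with domain $\Dom L_\eps$ and core $\cC$, generates a semigroup $P^{m,\zeta}_t$ on $L^2$ of norm at most $e^{\lambda_0t}$.

This is the transition semigroup of $Z$ under $\Lambda^\zeta\QQ^m$. Indeed, for $\lambda>\lambda_0$ the two resolvents agree on the dense set $(\lambda-L^\zeta_\eps)\cC$, by It\^o's formula. The probabilistic resolvent is continuous from $L^2$ to $L^1$, because the density at time $t$ has second moment at most $e^{2\lambda_0t}$.

\begin{proposition}\label{resolvent}
Let $\lambda>\lambda_0$, $f\in L^2$ and $u_\eps=(\lambda-L^\zeta_\eps)^{-1}f$. Let $u\in\cF$ be the unique solution of
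\begin{equation}\label{weak}
\lambda\la u,\psi\ra+\cE^\zeta(u,\psi)=\la f,\psi\ra\qquad(\psi\in\cF).
\end{equation}
Then $u_\eps\to u$ and $\eps^{-1}Du_\eps\to\eta_u$ strongly in $L^2$. For $f\in\cH$, we have $P^{m,\zeta}_tf\to\bar P^\zeta_tf$ in $L^2$, uniformly on bounded time intervals.
\end{proposition}

\begin{proof}
Since $\lambda>\lambda_0$, the quadratic form
\[
N(u,\eta)=\lambda\|u\|^2+\tfrac12\|\eta\|^2+\la\zeta\cdot\eta,u\ra
\]
is the square of an equivalent Hilbert norm on pairs $(u,\eta)$. In particular, \eqref{weak} has a unique solution, by the Lax--Milgram lemma.

Put $\eta_\eps=\eps^{-1}Du_\eps$. By \eqref{id1}, $N(u_\eps,\eta_\eps)=\la f,u_\eps\ra$. So $u_\eps$, $\eta_\eps$ and $L_\eps u_\eps$ are bounded in $L^2$. By Lemma \ref{closed}, each weak limit point of $(u_\eps,\eta_\eps)$ has the form $(u',\eta_{u'})$ with $u'\in\cF$. By \eqref{id3},
\[
\lambda\la u_\eps,\psi\ra+q(\eta_\psi,\eta_\eps)+\la\zeta\cdot\eta_\eps,\psi\ra=\la f,\psi\ra\qquad(\psi\in\cF).
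\]
Hence $u'$ solves \eqref{weak}, and the whole family converges weakly to $(u,\eta_u)$. Furthermore,
\[
N(u_\eps,\eta_\eps)=\la f,u_\eps\ra\to\la f,u\ra=N(u,\eta_u),
\]
so the convergence is strong.

Every element of the graph of the generator of $\bar P^\zeta_t$ is thus a limit of elements of the graphs of $L^\zeta_\eps$. By the Trotter--Kato theorem \cite[Theorem 1.6.1]{EK}, applied to the contraction semigroups $e^{-\lambda_0t}P^{m,\zeta}_t$, this implies the last statement.
\end{proof}

The next lemma shows that the limit lives on a quotient of phase space, and that it obeys the chain rule characteristic of diffusions.

\begin{lemma}\label{chain}
Let $\Phi:\R\to\R$ be smooth, with $\Phi'$ and $\Phi''$ bounded. If $u\in\cF$, then $\Phi(u)\in\cF$ and $\eta_{\Phi(u)}=\Phi'(u)\eta_u$. Moreover, $\cH=L^2(\cS,\rho)$, and $\Pi$ is the conditional expectation given $\cS$.
\end{lemma}

\begin{proof}
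We may assume that $\Phi(0)=0$. First let $u$ solve \eqref{weak} with $\zeta=0$, $\lambda=1$ and some $f$. By Proposition \ref{resolvent} and Lemma \ref{core}, there are $\phi_\eps\in\cC$ such that $\phi_\eps\to u$, $\eps^{-1}D\phi_\eps\to\eta_u$, and $L_\eps\phi_\eps$ is bounded in $L^2$. Then
\[
L_\eps\Phi(\phi_\eps)=\Phi'(\phi_\eps)L_\eps\phi_\eps+\tfrac12\Phi''(\phi_\eps)|\eps^{-1}D\phi_\eps|^2
\]
is bounded in $L^1$, and $\eps^{-1}D\Phi(\phi_\eps)\to\Phi'(u)\eta_u$. Lemma \ref{closed} gives the claim for such $u$. These functions form the domain of the generator of $\bar P^0_t$, which is dense in $\cF$. The general case follows by approximation.

Approximating the absolute value uniformly by functions $\Phi$, we see that $\cH$ is a closed linear sublattice of $L^2$ containing the constants. Such a space consists of all square integrable functions which are measurable for the $\sigma$-algebra it generates.
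\end{proof}

\subsection{Tightness}
The following argument uses the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, as in \cite[Chapter 2]{KLO}.

\begin{lemma}\label{tight}
Let $u\in\cF\cap C^2(TM)$, with $Xu\in L^2$. Then the laws of $u(Z_t)$ under $\QQ^m$, $0<m\le1$, are tight in $C([0,T])$.
\end{lemma}

\begin{proof}
For $\phi\in\cC$, let $N_t$ be the martingale part of $\phi(Z_t)$. Let $\hat N_t$ be the martingale part of $\phi(Z_{T-t})$ in the reversed filtration. By Lemma \ref{core}, the reversed process has generator $\hat L_\eps$. Since $L_\eps+\hat L_\eps=-2\eps^{-2}S$ on $\cC$,
\[
I^\phi_t:=\eps^{-1}\int_0^tS\phi(Z_s)\,ds=\frac\eps2\big(N_t+\hat N_T-\hat N_{T-t}\big).
\]
The quadratic variations of $\eps N$ and $\eps\hat N$ have the bounded density $|D\phi|^2$. So for fixed $\phi$ the processes $I^\phi$ are tight, by Kolmogorov's criterion. By Doob's inequality,
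\begin{equation}\label{maximal}
\E\sup_{t\le T}|I^\phi_t|^2\le cT\|D\phi\|^2
\end{equation}
with an absolute constant $c$.

Since $\cC$ is a core for $S$, the bound in Definition \ref{slow} means that $Xu=S^{1/2}h$ for some $h\in L^2$. Put $\psi_n=(n^{-1}+S)^{-1}Xu$. By the spectral theorem, $S\psi_n\to Xu$ and $S^{1/2}\psi_n$ converges. Using the core again, we find $\phi_n\in\cC$ such that $S\phi_n\to Xu$ and $D\phi_n$ is a Cauchy sequence in $L^2$.

As $Du=0$, It\^o's formula gives $u(Z_t)-u(Z_0)=\eps^{-1}\int_0^tXu(Z_s)\,ds$. For each $m$, this process is the limit of $I^{\phi_n}$. By \eqref{maximal}, the approximation is uniform in $m$. This proves tightness.
\end{proof}

\subsection{The Main Theorem}
Let $P^m_t$ be the transition semigroup of the Langevin process $Z^m$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A} holds. Let $\zeta_l$ be any bounded functions converging to $\xi$ in $L^2$. Let $Z^m_0$ have a law $\nu\ll\rho$ which does not depend on $m$. Then the following hold as $m\to0$.
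\begin{enumerate}[(i)]
\item For bounded $\cS$-measurable $f$, the limit $P_tf=\lim_l\bar P^{\zeta_l}_tf$ exists in $L^2$. It defines a Markov semigroup on $L^\infty(\cS,\rho)$, and
\[
\sup_{t\le T}\|P^m_tf-P_tf\|\to0\qquad\text{for every }T .
\]
\item For bounded $\cS$-measurable $f_1,\dots,f_n$ and $0\le t_1\le\dots\le t_n$,
\[
\E\prod_{i=1}^nf_i(Z^m_{t_i})\to\int P_{t_1}\big(f_1P_{t_2-t_1}(f_2\cdots P_{t_n-t_{n-1}}f_n)\big)\,d\nu .
\]
\item For every bounded measurable $f$ on $TM$,
\[
\sup_{t\le T}\Big|\int_0^t(f-\Pi f)(Z^m_s)\,ds\Big|\to0\quad\text{in probability}.
\]
\item If $u=(u_1,\dots,u_n)$, with $u_i\in\cF\cap C^2(TM)$ and $Xu_i\in L^2$, then $u(Z^m_t)$ converges in law in $C([0,T];\R^n)$. The limit is determined by (ii).
\item If $\xi=0$, then $P_t=\bar P^0_t$, and $\sup_{t\ge0}\|P^m_tf-P_tf\|\to0$ for every $f\in\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $T$ and $|f|\le1$. By Lemma \ref{girsanov}, there are $\delta_l\to0$ such that
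\[
\|P^m_tf-P^{m,\zeta_l}_tf\|_{L^1(\rho)}\le\delta_l\qquad(t\le T,\ m\le1).
\]
For fixed $l$, Proposition \ref{resolvent} gives $P^{m,\zeta_l}_tf\to\bar P^{\zeta_l}_tf$, uniformly in $t\le T$. It follows that $\bar P^{\zeta_l}_tf$ is Cauchy in $L^1$, uniformly in $t\le T$, and that $P^m_tf$ converges uniformly to the same limit. All these functions are bounded by one, so the convergence also holds in $L^2$. The limit $P_tf$ is $\cS$-measurable, and $P_t$ preserves positivity and constants.

By \eqref{contig} and stationarity, every measurable $h$ with $|h|\le1$ satisfies
\begin{equation}\label{equi}
\|P^m_th\|_{L^1(\rho)}\le R\|h\|_{L^1(\rho)}+\omega(R)\qquad(t\le T).
\end{equation}
So $P_t$ is continuous under bounded convergence in measure. Also, if $f_m\to f$ boundedly in measure, then $P^m_tf_m\to P_tf$. Taking $f_m=P^m_sf$ gives $P_{t+s}=P_tP_s$.

(ii) By the Markov property, the left side is the right side with $P^m$ in place of $P$. Applying the last observation $n$ times shows that the integrands converge boundedly in $\rho$-measure. They therefore converge in $L^1(\nu)$.

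(iii) Put $h=f-\Pi f$, which is bounded by Lemma \ref{chain}, and $u_\eps=(1-L_\eps)^{-1}h$. Since $h\perp\cH$, Proposition \ref{resolvent} gives $u_\eps\to0$ and $\eps^{-1}Du_\eps\to0$. For $u\in\cC$, It\^o's formula gives
\[
\Big\|\int_0^tL_\eps u(Z_s)\,ds\Big\|_{L^2(\QQ^m)}\le2\|u\|+\sqrt t\,\|\eps^{-1}Du\| .
\]
This extends to $\Dom L_\eps$. As $h=u_\eps-L_\eps u_\eps$, we get $\int_0^th(Z_s)\,ds\to0$ in $L^2(\QQ^m)$ for each $t$. These integrals are uniformly Lipschitz in $t$, so their supremum over $[0,T]$ tends to zero in $\QQ^m$-probability. By \eqref{contig} the same holds under $\PP^m$. It also holds for the initial law $\nu$, which multiplies $\PP^m$ by the uniformly integrable density $(d\nu/d\rho)(Z_0)$.

(iv) The tightness given by Lemma \ref{tight} passes to $Z^m$ in the same way. The finite-dimensional distributions converge by (ii).

(v) Here $P^m_t=P^{m,0}_t$ is a contraction on $L^2$. We have $|\cE(u,\psi)|^2\le c\,\cE(u,u)\,\cE(\psi,\psi)$, so $P_t$ is a bounded analytic semigroup on $\cH$. Hence, as $t\to\infty$, $P_tf$ converges to an element $f_\infty$ of the kernel of its generator. Then $\eta_{f_\infty}=0$. By \eqref{id3}, $f_\infty$ is fixed by the adjoint of $P^m_t$, and therefore by the contraction $P^m_t$ itself. For $t\ge T$ this gives
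\[
\|P^m_tf-P_tf\|\le\|P^m_Tf-f_\infty\|+\|P_Tf-f_\infty\| .
\]
Use Proposition \ref{resolvent} on $[0,T]$. Let $m\to0$ and then $T\to\infty$.
\end{proof}

\begin{corollary}\label{occupation}
Under the hypotheses of Theorem \ref{main}, let $f_1,\dots,f_n$ be any bounded measurable functions on $TM$. Then the processes $\int_0^tf_i(Z^m_s)\,ds$ converge jointly in law in $C([0,T];\R^n)$.
\end{corollary}

\begin{proof}
They are uniformly Lipschitz. By (iii) we may replace $f_i$ by $\Pi f_i$, and then all joint moments converge by (ii).
\end{proof}

\subsection{Monotonicity in the Mass}
In equilibrium the limit is approached from one side. The proof uses a splitting by parity, familiar in transport theory \cite{ES}, and a saddle point formula of the kind used for nonreversible processes in \cite{GL}.

\begin{proposition}\label{monotone}
In the equilibrium case, let $\lambda>0$ and let $f\in L^2$ be even in $v$. Then
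\[
m\mapsto\int_0^\infty e^{-\lambda t}\la f,P^m_tf\ra\,dt
\]
is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
For even $\phi\in\cC$ and odd $\psi\in\cC$, put
\[
\Theta_m(\phi,\psi)=2\la f,\phi\ra-\la\phi,(\lambda+S/m)\phi\ra-2\la X\phi,\psi\ra+\la\psi,(\lambda m+S)\psi\ra .
\]
This is nondecreasing in $m$. It suffices to show that $\sup_\phi\inf_\psi\Theta_m=\la f,u\ra$, where $u=(\lambda-L_\eps)^{-1}f$.

By Lemma \ref{core}, we can approximate $u$ in the graph norm by $\phi_n+\eps\psi_n\in\cC$, with $\phi_n$ even and $\psi_n$ odd. The operator $X$ reverses parity, and $S=-O$ preserves it. Hence, in $L^2$,
\[
(\lambda+S/m)\phi_n-X\psi_n\to f,\qquad(\lambda m+S)\psi_n-X\phi_n\to0 .
\]
Thus $\Theta_m(\phi_n,\psi_n)\to\la f,u\ra$, and both $L^2$-gradients of $\Theta_m$ at $(\phi_n,\psi_n)$ tend to zero. With respect to the $L^2$ norm, $\Theta_m$ is uniformly concave in $\phi$ and uniformly convex in $\psi$. So both $\inf_\psi\Theta_m(\phi_n,\psi)$ and $\sup_\phi\Theta_m(\phi,\psi_n)$ tend to $\la f,u\ra$. The number $\sup_\phi\inf_\psi\Theta_m$ lies between them.
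\end{proof}

\section{A System Without a Small Mass Limit}

Smoothness of the coefficients and nonnegativity of the damping do not by themselves imply the conclusion of Corollary \ref{occupation}. In the example below the particle is captured by cold spots on alternating sides of its starting point. Each spot becomes effective only when the mass is small enough.

\begin{theorem}\label{nolimit}
On $M=\R/\mathbb Z$ there are smooth functions $\gamma,\sigma,f$, with $\sigma^2\le2\gamma$, and an absolutely continuous initial law $\nu$ on $TM$, such that for $F=0$ the quantity
\[
a(m)=\E\int_0^\infty e^{-t}f(x^m_t)\,dt
\]
satisfies $\liminf_{m\to0}a(m)\le1/4$ and $\limsup_{m\to0}a(m)\ge3/4$.
\end{theorem}

\begin{proof}
Let $I_0=[2/5,3/5]$, and let $\nu$ be the product of the uniform law on $I_0$ and a standard Gaussian law. Choose disjoint closed intervals $I_1,I_2,\dots$ as follows. The odd ones lie in $(1/5,2/5)$, the even ones lie in $(3/5,4/5)$, and on each side they move monotonically towards $I_0$. Let $f:M\to[0,1]$ be smooth, equal to $0$ on $[1/5,2/5]$ and to $1$ on $[3/5,4/5]$. We will take
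\[
\gamma=\sum_{j\ge1}\delta_j^2\chi_j^2,\qquad\sigma=\sum_{j\ge1}\delta_j\chi_j\sqrt{2\theta_j}.
\]
Here $\delta_j>0$, and $\chi_j\ge0$ is smooth and positive exactly in the interior of $I_j$. The function $\theta_j:M\to(0,1]$ is smooth and equals $1$ outside a compact subset of that interior. By \emph{stage $n$} we mean the system in which both sums stop at $j=n$.

\emph{Step 1: each stage satisfies Assumption \ref{A}.} Put $\theta=\theta_1\cdots\theta_n$, so that $\sigma^2=2\theta\gamma$. Conditions (a) and (b) hold with
\[
\Psi=\frac{v^2}{2\theta}+\frac32\log\theta+\mathrm{const},\qquad C=\frac12,\qquad\xi=\frac{\theta'}{2\theta\sigma}(v^2-\theta).
\]
The function $\xi$, extended by zero, is smooth, because $\sigma>0$ on the support of $\theta'$. It satisfies $\xi^2\le c\gamma(1+v^4)$. Since
\[
mL^mv^4=\gamma(12\theta v^2-4v^4)\le c-2\gamma v^4,
\]
It\^o's formula bounds $\E\int_0^T\gamma(x_t)v_t^4\,dt$ uniformly in $m\le1$. This gives (c). The position marginal of $\rho$ is $c_n\theta^{-1}dx$, for a constant $c_n$.

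\emph{Step 2: the limit at stage $n$.} Step 1 of the proof of Proposition \ref{scalar} does not require the temperature to be constant. Here \eqref{Xalpha} reads $v\,\partial_xu=v\,1_\Omega u'$. So every slow variable is an absolutely continuous function of $x$ alone, with $u'=0$ almost everywhere outside $\Omega$, and
\[
\cE(u,u)=c_n\int_\Omega\frac{(u')^2}\gamma\,dx .
\]
Also, $\eta_u$ depends only on $x$. The function $\xi$ has mean zero on each fiber, and we choose its bounded approximations $\zeta_l$ with the same property. Then $\cE^{\zeta_l}=\cE$, so $P_t=\bar P^0_t$.

Let $h$ be the indicator function of $M\setminus I_n$, and put $u=\int_0^\infty e^{-t}P_t\Pi h\,dt$. Then $0\le u\le1$. By Theorem \ref{main},
\begin{equation}\label{outside}
\lim_{m\to0}\E\int_0^\infty e^{-t}h(x^m_t)\,dt=\int u\,d\nu .
\end{equation}
Put $R=\int h\,\theta^{-1}dx$. This number does not depend on $\theta_n$ or $\delta_n$. Testing the equation \eqref{weak} for $u$ on $\psi=1$ and on $\psi=u$ gives
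\[
\int u\,\theta^{-1}dx=R,\qquad\int_\Omega\frac{(u')^2}\gamma\,dx\le R .
\]
At stage $n$ the damping vanishes on $I_0$ and between $I_0$ and $I_n$, so $u$ is constant there. Therefore
\begin{equation}\label{trap}
\int u\,d\nu\le\min_{I_n}u+\int_{I_n}|u'|\,dx\le\frac{R}{\int_{I_n}\theta_n^{-1}dx}+\delta_n\Big(R\int\chi_n^2\,dx\Big)^{1/2}.
\end{equation}

\emph{Step 3: the induction.} Suppose that $\theta_j$, $\delta_j$ and masses $m_j$ have been chosen for $j<n$. Choose $\theta_n$ so that the first term on the right of \eqref{trap} is less than $1/16$. Then choose $\delta_n$ so small that:
\begin{itemize}
\item the second term is less than $1/16$;
\item the new summands of $\gamma$ and $\sigma$ have $C^n$ norm at most $2^{-n}$;
\item passing from stage $n-1$ to stage $n$ changes each $a(m_j)$, $j<n$, by at most $2^{-n-3}$.
\end{itemize}
The last requirement can be met because, at fixed mass, the solution depends continuously on the coefficients in the $C^1$ norm.

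By \eqref{outside}, there is a mass $m_n<1/n$ for which $\E\int_0^\infty e^{-t}h(x_t^{m_n})\,dt<1/8$ at stage $n$. We have $f\le h$ if $n$ is odd, and $1-f\le h$ if $n$ is even. Thus, at stage $n$, we have $a(m_n)<1/8$ for odd $n$ and $a(m_n)>7/8$ for even $n$. The two series converge in $C^\infty$, and the later stages change $a(m_n)$ by at most $1/8$ in total. This proves the theorem.
\end{proof}

\end{document}
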